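\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0pt,label=(\roman*)}

\newcommand{\bO}{{\bf 0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rD}{{\rm D}}
\newcommand{\re}{{\rm e}}
\newcommand{\sT}{{\sf T}}
\newcommand{\ee}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

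\title{The universality of boundary equilibrium bifurcations of Filippov systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If an equilibrium of a piecewise-smooth system of ordinary differential equations collides with a switching surface, and is asymptotically stable at the moment of collision, then a small attractor survives the bifurcation. This paper shows that the dynamics created in this way can be essentially arbitrary. We prove there is an absolute constant $n_0$ with the following property. Every diffeomorphism of a closed submanifold of $\R^m$ that is isotopic to the inclusion occurs, up to an arbitrarily small $C^r$ error, as the return map on an attracting manifold born from a stable node of an $(m+n_0)$-dimensional Filippov system. The dimension is independent of the diffeomorphism and of the error, and is optimal up to the additive constant. The bifurcations are codimension-one, and the conclusion holds for all choices of the higher order terms. The same is true for continuous piecewise-smooth systems.
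\end{abstract}

%===============================================================================
\section{Introduction}
\label{sec:intro}

Relay controllers, machines with dry friction, and populations harvested above a threshold are commonly described by equations of the form
\begin{equation}
\dot{x} = \begin{cases}
f^L(x;\mu), & H(x;\mu) < 0, \\
f^R(x;\mu), & H(x;\mu) > 0,
\end{cases}
\label{eq:f}
\end{equation}
where $x \in \R^n$ and $\mu$ is a parameter \cite{DiBu08}. Orbits may slide on the switching surface $\Sigma$, where $H = 0$, and we define this motion by Filippov's convention \cite{Fi88}. The most basic bifurcation peculiar to such systems is the {\em boundary equilibrium bifurcation}, at which an equilibrium of $f^L$ reaches $\Sigma$.

Two questions arise: does an attractor remain nearby, and if so, what is it? The answer to the first is yes whenever the boundary equilibrium is asymptotically stable \cite{DiNo08}. For this reason Simpson \cite{Si21,Si26} studied the stability of boundary equilibria, and characterised it for generic three-dimensional systems. This paper concerns the second question.

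In the plane there are twelve generic boundary equilibrium bifurcations \cite{KuRi03,HoHo16}. In three dimensions they can create Shilnikov chaos \cite{Gl18}, and numerical studies show chaotic and coexisting attractors \cite{Si18,Si26b}; see \cite{Si16} for continuous systems. In higher dimensions it is believed that no classification is feasible, and that nothing can play the role of a centre manifold \cite{Si18,Si19}. The main support for this belief comes from piecewise-linear maps. These arise in any dimension at grazing-sliding bifurcations \cite{GlJe15}, and their stable fixed points can bifurcate to attractors of full dimension \cite{Gl15}, or to any number of chaotic attractors \cite{Si24}. Each of these works exhibits particular kinds of dynamics.

Here we show that, apart from a fixed loss of dimension, boundary equilibrium bifurcations create {\em every} kind of dynamics that is robust for diffeomorphisms (Theorem \ref{th:main}). This happens in the most benign circumstances: the equilibrium is a stable node, it is exponentially stable at the bifurcation, and until then it attracts a neighbourhood of fixed size. The dimension does not grow with the complexity of the dynamics or with the accuracy demanded. So although the $n$-dimensional normal form \cite{Si18} has only $2n-1$ parameters, its attracting manifolds carry a dense set of the diffeomorphisms of the $(n-n_0-1)$-sphere that are isotopic to the identity.

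The proof treats sliding motion as a scalar input to a linear system. To leading order the bifurcation is then described by one function, the impulse response $h(t)$. If $h$ is nearly non-negative, then sliding only inhibits later sliding, and the boundary equilibrium is stable. We make $h$ very large except near finitely many lags. Beyond the bifurcation, sliding is then confined to short bursts that follow a periodic timetable, and the sizes of the bursts obey the equations of a network of fixed size. This network reads a program from the decimal digits of one parameter, and executes it on $m$ further variables.

Several ingredients have antecedents in other fields. The use of one nonlinearity at different times to emulate a network comes from delay systems \cite{ApSo11,StRo21}. Programs were stored in the digits of a real weight by Siegelmann and Sontag \cite{SiSo94}. Long compositions of simple maps are used for approximation by Turaev \cite{Tu15} and, with a few spare registers, by Kidger and Lyons \cite{KiLy20}. Prescribed dynamics were realised on invariant manifolds of parabolic equations by Pol\'a\v{c}ik \cite{Po95}. The task here is to do all of this with no delays, no external clock, and one switching surface, in bounded dimension and without losing the stability of the equilibrium.

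The results are stated in \S\ref{sec:main}, and \S\ref{sec:prelim} collects the tools we need. In \S\ref{sec:red} we pass from a diffeomorphism to a program, to a network, and to a Filippov system. The proof is completed in \S\ref{sec:proof}, and \S\ref{sec:conc} describes a consequence for the stability problem of \cite{Si26}.

%===============================================================================
\section{Main result}
\label{sec:main}

Throughout, smooth means $C^\infty$. Consider \eqref{eq:f} with $f^L$, $f^R$, and $H$ smooth. Suppose $f^L(x^*;0) = \bO$ and $H(x^*;0) = 0$, and, in the notation of \cite{Si26}, let
\begin{equation}
A = \rD f^L(x^*;0), \qquad p = \nabla H(x^*;0), \qquad q = f^R(x^*;0).
\label{eq:Apq}
\end{equation}
Let $\Phi$ be the matrix with rows $p^\sT, p^\sT A, \ldots, p^\sT A^{n-1}$. If $A$ is invertible, then $x^*$ continues to a zero $x^L(\mu)$ of $f^L$. We call \eqref{eq:f} an {\em unfolding} of the triple $(A,p,q)$ if $H(x^L(\mu);\mu) = \mu$. This can be achieved by redefining $\mu$ whenever $x^L(\mu)$ crosses $\Sigma$ with non-zero speed. The simplest unfolding is the truncated system
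\begin{equation}
\dot{u} = \begin{cases}
A u, & p^\sT u + \mu < 0, \\
q, & p^\sT u + \mu > 0.
\end{cases}
\label{eq:trunc}
\end{equation}

Let $\Gamma$ be the set of points of $\Sigma$ at which $f^L$ is tangent to $\Sigma$. Such a point is a {\em visible fold} if the second derivative of $H$ along $f^L$ is negative. The {\em return map} $\zeta$ sends a visible fold to the point of $\Gamma$ at which the next sliding segment of its orbit ends, if there is one.

\begin{theorem}
There exists an integer $n_0$ with the following property. Let $M \subset \R^m$ be a smooth compact submanifold without boundary, and let $g : M \to M$ be a smooth diffeomorphism that is isotopic to the inclusion through embeddings $M \to \R^m$. Let $1 \le r < \infty$, let $\cG$ be a neighbourhood of $g$ in ${\rm Diff}^r(M)$, and let $n \ge m + n_0$.

Then there exist $N \ge 1$ and a non-empty open set $\cU \subset \R^{n \times n} \times \R^n \times \R^n$ of triples for which $p^\sT q < 0$, $\det(\Phi) \ne 0$, and $A$ has $n$ distinct negative eigenvalues, such that every unfolding of every triple in $\cU$ behaves as follows for some $\mu_0 > 0$.
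\begin{enumerate}
\item
There exist $c, \alpha > 0$ and a neighbourhood $\cN$ of $x^*$ such that, for all $-\mu_0 < \mu \le 0$, $x(0) \in \cN$, and $t \ge 0$,
\[
\| x(t) - x^L(\mu) \| \le c \,\re^{-\alpha t} \| x(0) - x^L(\mu) \|.
\]
\item
For all $0 < \mu < \mu_0$ there exist $g_\mu \in \cG$ and a $C^r$ embedding $\psi_\mu$ of $M$ into the set of visible folds such that
\[
\zeta^N \circ \psi_\mu = \psi_\mu \circ g_\mu \,,
\]
and $\zeta^N$ is the map of first return to $\psi_\mu(M)$. The union $\cA_\mu$ of the forward orbits of points of $\psi_\mu(M)$ is asymptotically stable, is homeomorphic to the mapping torus of $g_\mu$, and lies within $O(\mu)$ of $x^*$.
\end{enumerate}
\label{th:main}
\end{theorem}

\begin{remark}
The isotopy condition holds if $g$ is isotopic to the identity, in particular if $g$ is the time-one map of a flow. By Whitney's embedding and isotopy theorems \cite{Hi76}, it holds for {\em every} diffeomorphism of {\em every} closed $d$-dimensional manifold if we take $m = 2d+2$.
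\label{re:whitney}
\end{remark}

\begin{remark}
We may take $M = \mathbb{S}^{m-1}$, whereas $\Gamma$ has dimension $n-2$. So the bound on $n$ is optimal up to the value of $n_0$. The value given by our proof is enormous, and we have not tried to reduce it.
\end{remark}

\begin{corollary}
Each of the following occurs for small $\mu > 0$, together with property (i), for all unfoldings of a non-empty open set of triples.
\begin{enumerate}[label=(\alph*)]
\item
For $n = n_0 + 2$ and any given $k$, the bifurcation creates at least $k$ asymptotically stable limit cycles.
\item
For $n = n_0 + 2d + 2$, the return map on $\cA_\mu$ is topologically conjugate to any given smooth, structurally stable diffeomorphism of a closed $d$-dimensional manifold.
\item
For any $n \ge n_0 + 8$, the set $\cA_\mu$ is a topological manifold of dimension $n - n_0 - 4$ that contains a dense orbit.
\end{enumerate}
\label{co:examples}
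\end{corollary}

\begin{proof}
For (a) use an orientation-preserving circle diffeomorphism with $k$ hyperbolic sinks, and for (b) use Remark \ref{re:whitney}. For (c) let $M = \mathbb{T}^2 \times \mathbb{S}^k \subset \R^6 \times \R^{k+1}$, where $k = n - n_0 - 7$. Bonatti and D\'iaz \cite{BoDi96} proved that the product of a transitive Anosov diffeomorphism and the identity map of a closed connected manifold is a $C^1$ limit of $C^1$-robustly transitive diffeomorphisms. The product satisfies the isotopy condition by Remark \ref{re:whitney}, hence so do nearby smooth diffeomorphisms. Take $g$ to be a robustly transitive one.
\end{proof}

Part (b) shows that a classification of generic boundary equilibrium bifurcations in dimension $n_0 + 2d + 2$ would have to account for the suspensions of all structurally stable diffeomorphisms in dimension $d$. Part (c) shows that no general reduction to an invariant manifold can remove more than a bounded number of dimensions.

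The system \eqref{eq:f} is {\em continuous} if $f^R = f^L + H \tilde{f}$ for a smooth vector field $\tilde{f}$. In this case we redefine $q = \tilde{f}(x^*;0)$, and the truncated system is
\begin{equation}
\dot{u} = A u + q \max \left( p^\sT u + \mu, 0 \right).
\label{eq:cts}
\end{equation}

\begin{theorem}
Theorem \ref{th:main} also holds for continuous systems, with the same $n_0$, if the set of visible folds is replaced by a local cross-section in $H < 0$, and $\zeta^N$ is replaced by the associated Poincar\'e map.
\label{th:cts}
\end{theorem}

%===============================================================================
\section{Preliminaries}
\label{sec:prelim}

We write $\xi^+ = \max(\xi,0)$ and $\xi^- = \max(-\xi,0)$.

%-------------------------------------------------------------------------------
\subsection{Sliding motion as an input}
\label{sub:input}

Consider an unfolding with $p^\sT q < 0$. We use the local coordinates
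\[
u = x - x^L(\mu) + \frac{q}{p^\sT q} \left( H(x;\mu) - \mu - p^\sT \left( x - x^L(\mu) \right) \right).
\]
In these the triple is unchanged, $f^L(\bO;\mu) = \bO$, and $H = p^\sT u + \mu$ exactly. Let
\[
y = -p^\sT u - \mu.
\]
Locally $f^R$ is directed toward $\Sigma$, so forward orbits are unique and depend continuously on their initial points \cite[\S 8, \S 10]{Fi88}, and they cannot leave the set $y \ge 0$. The sliding vector field is $(f^L + \lambda f^R)/(1+\lambda)$, where $\lambda = -p^\sT f^L / p^\sT f^R \ge 0$. We remove the denominator by rescaling time. Orbits in $y \ge 0$ are then precisely the solutions of
\begin{equation}
\dot{u} = f^L + \lambda f^R, \qquad \lambda \ge 0, \qquad y \ge 0, \qquad \lambda y = 0.
\label{eq:comp}
\end{equation}
For \eqref{eq:trunc} the differential equation is $\dot{u} = A u + q \lambda$, so
\begin{equation}
y(t) = -\mu - p^\sT \re^{A t} u(0) + \int_0^t h(t-t') \lambda(t') \,dt', \qquad
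h(t) = -p^\sT \re^{A t} q.
\label{eq:h}
\end{equation}
We call $h$ the {\em impulse response}.

A finite piece of orbit is {\em non-degenerate} if it starts and ends at visible folds, and alternates between arcs in $y > 0$ that reach $\Sigma$ transversally, and sliding segments on which $\lambda > 0$ until they end at a visible fold. At a visible fold $\lambda$ has a simple zero. So, by the implicit function theorem, near a non-degenerate piece of orbit the corresponding iterate of $\zeta$ is smooth, and depends smoothly on any parameters in the regular and sliding vector fields.

%-------------------------------------------------------------------------------
\subsection{A condition for stability}

The next result is proved in Appendix \ref{app:stab}.

\begin{proposition}
Suppose all eigenvalues of $A$ have negative real part, and
\begin{equation}
\sum_{j=0}^\infty \;\max_{j/2 \,\le\, t \,\le\, (j+1)/2} h(t)^- < \min_{0 \le t \le 1/2} h(t).
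\label{eq:stabCond}
\end{equation}
Then every unfolding of $(A,p,q)$, whether Filippov or continuous, has property (i) of Theorem \ref{th:main}. The hypotheses define an open set of triples.
\label{pr:stab}
\end{proposition}

%-------------------------------------------------------------------------------
\subsection{Normally attracting manifolds}

Fix $M$, $g$, $r$, and $\cG$ as in Theorem \ref{th:main}. By shrinking $\cG$ we can assume that it is open, and that there exists $\kappa \in (0,1)$ with $\kappa \sup \| \rD \tilde{g}^{-1} \|^r < 1$ for all $\tilde{g} \in \cG$. The {\em rate} of a linear cocycle over a compact invariant set is $\lim_{k \to \infty} a_k^{1/k}$, where $a_k$ is the supremum of the norms of its $k$-fold products.

\begin{definition}
Let $F$ be a smooth map from an open subset of a Banach space $X$ to $X$, and let $\psi : M \to X$ be a $C^r$ embedding. We say $F$ {\em realises $\cG$ on $\psi(M)$} if $F \circ \psi = \psi \circ \tilde{g}$ for some $\tilde{g} \in \cG$, and the cocycle induced by $\rD F$ on the normal spaces $X / T_x \psi(M)$ has rate less than $\kappa$.
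\end{definition}

By the choice of $\kappa$, the manifold $\psi(M)$ is then $r$-normally hyperbolic with no unstable directions. The following is the standard persistence theorem for such manifolds. See \cite[Theorem 4.1]{HiPu77} and, for Banach spaces and dynamics that need not be invertible off the manifold, \cite[\S 14]{Ru89} and \cite{BaLu98}.

\begin{proposition}
Suppose $F$ realises $\cG$ on $\psi(M)$. Then $\psi(M)$ is asymptotically stable. Every smooth map $\tilde{F}$ that is sufficiently close to $F$, in the uniform $C^r$ norm on a given neighbourhood of $\psi(M)$, realises $\cG$ on a manifold $\tilde{\psi}(M)$. Moreover, $\tilde{\psi} \to \psi$ in $C^r$ as $\tilde{F} \to F$.
\label{pr:persist}
\end{proposition}

\begin{lemma}
Suppose $\psi(M)$ lies in a finite-dimensional affine subspace $X_0$, and $F$ maps the points of $X_0$ near $\psi(M)$ into $X_0$. Then $F$ realises $\cG$ on $\psi(M)$ if and only if $F|_{X_0}$ does and the cocycle induced by $\rD F$ on $X/X_0$ over $\psi(M)$ has rate less than $\kappa$.
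\label{le:subspace}
\end{lemma}

\begin{proof}
The normal cocycle of $F$ is block triangular. Its diagonal blocks are the normal cocycle of $F|_{X_0}$ and the cocycle on $X/X_0$, so its rate is the larger of their rates.
\end{proof}

%===============================================================================
\section{Reductions}
\label{sec:red}

In this section we construct a triple that depends on two small parameters, $\delta$ and $\ee$, and analyse the limit $\ee = 0$. The order of the choices matters. The program and the network are fixed first, then $\delta$, and lastly $\ee$.

%-------------------------------------------------------------------------------
\subsection{From a diffeomorphism to a program}

Let $Z$ be the cyclic shift on $\R^m$, so $(Z z)_i = z_{i+1}$ with indices taken modulo $m$. For $b \in \R^m$, the matrix $R = Z - b e_1^\sT$ is a companion matrix with an arbitrary first column. Fix $b$ so that $R$ has $m$ distinct eigenvalues in $(0,1)$. Then
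\begin{equation}
b, Z b, \ldots, Z^{m-1} b \quad \text{is a basis of $\R^m$}.
\label{eq:basis}
\end{equation}
Otherwise some complex left eigenvector of $Z$ would annihilate $b$, and $R$ would have an eigenvalue of modulus one.

Given $\tau, \theta_* \in \R$, we define a map $Q(z,a,\theta) = (z',a',\theta')$, where $z \in \R^m$ and $a, \theta \in \R$. If $\iota - \frac{1}{4} < \theta < \iota + \frac{5}{4}$ for some $\iota \in \{ 1,3,5,7,9 \}$, let
\begin{equation}
z' = R z + b w,
\label{eq:zUpdate}
\end{equation}
with $w$, $a'$, and $\theta'$ given by the following table.
\begin{equation}
\begin{array}{cl|ccc}
\iota & \text{instruction} & w & a' & \theta' \\ \hline
1 & \text{wait} & z_1 & a & 10 (\theta - 1) \\
3 & \text{multiply} & z_1 & a z_1 & 10 (\theta - 3) \\
5 & \text{negate} & z_1 & -a & 10 (\theta - 5) \\
7 & \text{add} & z_1 + a & \tau & 10 (\theta - 7) \\
9 & \text{restart} & z_1 & \tau & \theta_*
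\end{array}
\label{eq:table}
\end{equation}
Thus $z' = Z z + a b$ for the instruction `add', and $z' = Z z$ otherwise.

\begin{lemma}
There exist $\tau$, $\theta_*$, and an integer $L$ with $2^{-L} < \kappa$, such that $Q^L$ realises $\cG$ on a manifold $M_Q \subset \R^m \times \{ (\tau,\theta_*) \}$. On the sets $Q^k(M_Q)$, $0 \le k < L$, the variable $\theta$ takes $L$ distinct constant values.
\label{le:program}
\end{lemma}

\begin{proof}
By the isotopy extension theorem \cite{Hi76}, $g$ is the restriction of the time-one map of a compactly supported, time-dependent vector field on $\R^m$. Compose this map with the time-$t$ map of a compactly supported field that equals $-\frac{1}{2} \nabla \,{\rm dist}(\cdot,M)^2$ near $M$. The latter map fixes $M$ pointwise and multiplies normal vectors by $\re^{-t}$. So for large $t$ the composition $G$ realises $\cG$ on $M$.

Call a map {\em elementary} if it has the form $z \mapsto z \pm \tau P(z) Z^j b$, where $P$ is a monomial with coefficient one. We claim that, for suitable $\tau$, compositions of elementary maps approximate $G$ arbitrarily well in $C^r$ on any given ball. By freezing time on short intervals, $G$ is approximated by a finite composition of time-one maps of autonomous fields. By \eqref{eq:basis} and polynomial approximation, we may take each of these fields to be of the form $V = \frac{1}{J} \sum_l \pm P_l(z) Z^{j_l} b$, where terms may repeat and the integer $J$ is common to all the fields. The composition of the elementary maps associated with the terms of $V$ is a polynomial map $z + \tau J V(z) + O(\tau^2)$. With $\tau = \frac{1}{J k}$, its $k^{\rm th}$ iterate converges in $C^r$ to the time-one map of $V$ as $k \to \infty$. This is the convergence of Euler's method for $V$ and its variational equations. The claim follows, so by Proposition \ref{pr:persist} some composition $\tilde{G}$ of elementary maps realises $\cG$.

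Now start from $a = \tau$ and execute a list of instructions. At step $k = 0,1,\ldots$, write $z = Z^k \tilde{z}$. Then `multiply' multiplies $a$ by $\tilde{z}_{k+1}$, while `add' adds $a Z^{-k-1} b$ to $\tilde{z}$ and resets $a$ to $\tau$. No other instruction changes $\tilde{z}$. So by waiting for suitable values of $k$ modulo $m$ we can apply any elementary map to $\tilde{z}$, and hence we can apply $\tilde{G}$. Extend this list by waits and one final restart, so that its length $L$ is a multiple of $m$ and $2^{-L} < \kappa$.

Let $\theta_*$ be the number with decimal expansion $\iota_0 . \iota_1 \cdots \iota_{L-1}$, where $\iota_k$ is the code of the instruction at step $k$. From $\theta = \theta_*$, the map $Q$ executes the list, and at step $k$ the expansion of $\theta$ has exactly $L-k$ non-zero digits. The map $Q^L$ takes $(z,\tau,\theta_*)$ to $(\tilde{G}(z),\tau,\theta_*)$, and takes all nearby values of $(a,\theta)$ to $(\tau,\theta_*)$. The result follows from Lemma \ref{le:subspace}.
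\end{proof}

Write $\cK_Q = \bigcup_{k=0}^{L-1} Q^k(M_Q)$.

%-------------------------------------------------------------------------------
\subsection{From a program to an inhibitory network}

In view of \eqref{eq:stabCond}, we need to evaluate \eqref{eq:table} using couplings that all have the same sign. The nodes of the network are numbered $2,\ldots,K-1$, as the indices $1$ and $K$ are reserved for a clock.

\begin{lemma}
There exist an absolute constant $K$, and constants $\beta, \eta > 0$, $\beta_i \in \R$, and $\alpha_{ij} \ge 0$, such that the following holds in a neighbourhood of $\cK_Q$. Let
\[
v_2 = \beta - z_1 \,, \qquad v_3 = \beta - a, \qquad v_4 = \beta - \theta.
\]
Each $i = 5,\ldots,K-1$ is either a {\em linear node} or a {\em squaring node}, with respectively
\[
v_i = \bigg( \beta_i - \sum_{j=2}^{i-1} \alpha_{ij} v_j \bigg)^{\!+} \qquad \text{or} \qquad
v_i = \left( \beta_i - \tfrac{1}{2} v_{i-1}^2 \right)^+,
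\]
and the expressions in brackets never vanish. If $i$ is a squaring node, then $i-1$ is a linear node and $v_{i-1} > 0$. The last three nodes are linear, $\beta_{K-1} \le 1$, and
\[
v_{K-3} = \beta + a', \qquad v_{K-2} = \beta + \theta', \qquad v_{K-1} = \tfrac{1}{2} + \eta w \ge \tfrac{1}{3}.
\]
The first three and last three nodes have positive values.
\label{le:network}
\end{lemma}

\begin{proof}
The function
\[
\chi_\iota(\theta) = 4 \left[ \left( \theta - \iota + \tfrac{1}{2} \right)^+ - \left( \theta - \iota + \tfrac{1}{4} \right)^+
- \left( \theta - \iota - \tfrac{5}{4} \right)^+ + \left( \theta - \iota - \tfrac{3}{2} \right)^+ \right]
\]
equals $1$ when the instruction is $\iota$, and $0$ for the other instructions. None of its four brackets vanishes on the domain of $Q$. Thus $(w,a',\theta')$ is the sum of the rows of \eqref{eq:table} weighted by the $\chi_\iota(\theta)$. Products are differences of squares. So $(w,a',\theta')$ is obtained from $(z_1,a,\theta)$ by a fixed finite list of affine combinations, squares, and positive parts of non-vanishing quantities. Only the coefficients depend on $\tau$ and $\theta_*$. All quantities involved are bounded near $\cK_Q$, and we take $\beta$ to exceed their absolute values.

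Say a quantity is {\em available} if it is an affine function of the nodes defined so far. Initially $z_1$, $a$, and $\theta$ are available. Given an available quantity $\xi$, write $\xi = c + \xi_1 - \xi_2$, where $\xi_1$ and $\xi_2$ are combinations of nodes with non-negative coefficients. Append the auxiliary linear node $v = c' - \xi_1$, with $c'$ so large that $v > 0$. Then $\xi = c + c' - v - \xi_2$, so $\xi^+$ can be appended as a linear node at any later stage. To make $\xi^2$ available, append in this way the positive node $\beta + \xi$, followed by a squaring node with $\beta_i$ large.

Hence $w$, $a'$, and $\theta'$ become available after a fixed number of nodes. Append a node $v_j = \beta - w$, then the auxiliary nodes for $\beta + a'$ and $\beta + \theta'$, and then these two quantities. Finish with $v_{K-1} = \frac{1}{2} + \eta \beta - \eta v_j$, where $\eta = \frac{1}{6 \beta}$.
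\end{proof}

A node is {\em on} if its value is positive, and {\em off} otherwise. Only the positive parts in the $\chi_\iota$ can be off, so the set of nodes that are on is constant near each $Q^k(M_Q)$. We declare nodes $1$ and $K$ to be always on.

%-------------------------------------------------------------------------------
\subsection{A timetable}

Time will be divided into {\em frames} of length close to $T$, and node $i$ will act at time close to $t_i$ within each frame, where
\[
T = 4^K, \qquad t_i = 4^i - 1 \quad (1 \le i < K), \qquad t_K = T.
\]
All congruences below are modulo $T$. Call an integer $l$ {\em blocking} if $0 < l < T$ and $l$ is not congruent to any difference $t_i - t_j$. Blocking integers exist because $K^2 < T$.

\begin{lemma}
\begin{enumerate}[label=(\alph*)]
\item
The residue of a sum of two, or of three, of the $t_i$ determines the summands up to order. In particular, the residue of $t_i - t_j$ determines $(i,j)$ if $i \ne j$.
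\item
If an integer $l$ is not congruent to any $t_i$, then $l - t_e$ is congruent to a blocking integer for all but at most two indices $e$.
\end{enumerate}
\label{le:timetable}
\end{lemma}

\begin{proof}
The residues of the $t_i + 1$ are $4^0,\ldots,4^{K-1}$. A sum of at most three of these is less than $T$, so (a) follows from its expansion in base four. For (b), suppose $l \equiv t_e + t_i - t_j$. Then $j \ne e$ and $j \ne i$, by the assumption on $l$. If also $l \equiv t_{e'} + t_{i'} - t_{j'}$, then by (a) the lists $(e,i,j')$ and $(e',i',j)$ agree up to order. Hence $j' = j$ and $e' \in \{ e,i \}$.
\end{proof}

%-------------------------------------------------------------------------------
\subsection{From a network to a Filippov system}
\label{sub:triple}

The vector $z$ will be stored in $m$ linear modes. Let $A_0 = \frac{1}{T} \log(R)$, which has distinct negative eigenvalues, and define $\hat{b}, \hat{c}, z^\circ \in \R^m$ by
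\begin{equation}
\begin{gathered}
\eta \,\re^{A_0 (T - t_{K-1})} \hat{b} = b, \qquad
\hat{c}^\sT \left( \re^{A_0 t_2} - \re^{A_0 t_1} \right) = e_1^\sT, \\
(I - R) z^\circ = \re^{A_0 (T - t_1)} \hat{b} + \tfrac{1}{2 \eta} b + \hat{b}.
\end{gathered}
\label{eq:memory}
\end{equation}
Also let
\begin{equation}
\beta_2 = \beta + z^\circ_1 + \hat{c}^\sT \re^{A_0 (t_2 - t_1)} \hat{b}, \qquad \beta_3 = \beta_4 = 2 \beta.
\label{eq:beta2}
\end{equation}

The value $v_i$ will be represented by a sliding segment with $\int \lambda \,dt = \delta^{\nu_i} v_i$. Here $\nu_2 = 3$, $\nu_i = 2$ for squaring nodes, $\nu_{K-1} = 0$, and $\nu_i = 1$ for all other $2 \le i \le K-1$. For $j \ne i$, the {\em link} from $j$ to $i$ is the polynomial
\begin{equation}
k_{j \to i}(s) = \begin{cases}
\left( s - \frac{2}{3} \right)^2, & j = K, \text{ or } (j,i) = (1,K), \\
1 - \delta^{\nu_i} \beta_i \,, & j = 1 \text{ and } 2 \le i \le K-1, \\
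\delta^{\nu_i - \nu_j} \alpha_{ij} \,, & \text{$i$ is a linear node and } 2 \le j < i, \\
s^2, & \text{$i$ is a squaring node and } j = i-1, \\
1, & (j,i) = (K-3,3) \text{ or } (K-2,4), \\
0, & \text{otherwise}.
\end{cases}
\label{eq:links}
\end{equation}
Links with $j < i$ act within a frame, and links with $j > i$ act on the next frame. We call those in the first row {\em clock links}; every node receives exactly one.

For integers $0 < l < T$, let $k_l = k_{j \to i}$ if $l \equiv t_i - t_j$, and let $k_l = \ee^{-2}$ if $l$ is blocking. This is well-defined by Lemma \ref{le:timetable}(a). Also let $k_0 = 1 - \delta^3 \hat{c}^\sT \hat{b}$, and $k_l = 0$ for $l \ge T$. We assume $\delta > 0$ is so small that all links are non-negative and
\begin{equation}
\delta^3 \sum_{j=0}^\infty \;\max_{j/2 \,\le\, t \,\le\, (j+1)/2} \big| \hat{c}^\sT \re^{A_0 t} \hat{b} \big| < \tfrac{1}{8}.
\label{eq:deltaSmall}
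\end{equation}
Let $\Pi_0,\ldots,\Pi_{T-1}$ be the Lagrange polynomials of the points $0,\ldots,T-1$, so $\Pi_l$ equals one at $l$ and its zeros are the other points. Define
\begin{equation}
h_\ee(t) = \sum_{l=0}^{T-1} \Pi_l(t)^{4T} \,\re^{-\gamma (t-l)} \,k_l \!\left( \frac{t-l}{\ee} \right), \qquad
\gamma = 3 \ln \frac{1}{\ee}.
\label{eq:hee}
\end{equation}
Every term of this sum is non-negative. Let
\[
n_0 = 4 T^2,
\]
and let $\cP$ be the $n_0$-dimensional space of functions $\re^{-\gamma t} P(t)$, where $P$ is a polynomial of degree less than $n_0$. Then $h_\ee \in \cP$. We identify $\R^{n_0 + m}$ with $\cP \times \R^m$, and define our triple by
\begin{equation}
A (\phi,z) = (\phi', A_0 z), \qquad
-p^\sT (\phi,z) = \phi(0) + \delta^3 \hat{c}^\sT z, \qquad
q = (h_\ee, \hat{b}).
\label{eq:triple}
\end{equation}
All eigenvalues of $A$ are real and negative. Since $\re^{A t}$ acts on $\cP$ by translation,
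\[
h(t) = h_\ee(t) + \delta^3 \hat{c}^\sT \re^{A_0 t} \hat{b}, \qquad -p^\sT q = h(0) = 1.
\]

Near each integer we use a stretched time $s$, and regard functions of $s$ as elements of the Banach space $E$ of real entire functions with
\[
\| U \|_E = \sup_{i \ge 0} \big| U^{(i)}(0) \big| < \infty.
\]
Differentiation has norm one on $E$. So translation by $s$ has norm at most $\re^{|s|}$, and depends smoothly on $s$. Convergence in $E$ implies convergence of all derivatives on bounded intervals. Let $k_l^\ee(s) = h_\ee(l + \ee s)$, and for non-blocking $l \ge 0$ let $k_l^0 = k_l$.

\begin{lemma}
Fix $\delta$. Then \eqref{eq:stabCond} holds for all sufficiently small $\ee > 0$. Also
\begin{equation}
\sup_l \,2^l \left\| k_l^\ee - k_l^0 \right\|_E \to 0 \quad \text{as $\ee \to 0$},
\label{eq:kernelConv}
\end{equation}
where the supremum is over all non-blocking integers $l \ge 0$.
\label{le:kernel}
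\end{lemma}

\begin{proof}
For $0 \le t \le \frac{1}{\gamma}$, the term $l = 0$ of \eqref{eq:hee} is at least $\frac{7}{8} \re^{-1} (1 - o(1)) > \frac{1}{4}$. For $\frac{1}{\gamma} \le t \le \frac{1}{2}$, any blocking term is at least $(c/\gamma)^{4T} \ee^{-2}$ for some $c > 0$, and this tends to infinity. So $h_\ee \ge \frac{1}{4}$ on $\left[ 0,\frac{1}{2} \right]$. Together with $h_\ee \ge 0$ and \eqref{eq:deltaSmall}, this gives \eqref{eq:stabCond}.

The $j^{\rm th}$ term of \eqref{eq:hee} at $t = l + \ee s$ is $\re^{-\gamma \ee s}$ times the polynomial
\[
\Pi_j(l + \ee s)^{4T} \,\ee^{3(l-j)} \,k_j \!\left( s + \tfrac{l-j}{\ee} \right),
\]
whose degree is less than $n_0$. Since $\gamma \ee \to 0$, we have $s^i \re^{-\gamma \ee s} \to s^i$ in $E$ for each $i$. So it suffices to estimate the coefficients of these polynomials. If $j = l$, they converge to those of $k_l$. If $j \ne l$ and $l < T$, they are $O(\ee^{4T - 3T - 2})$, because $\Pi_j(l) = 0$. If $l \ge T$, they are $O(l^{n_0} \ee^{3(l-T)+1})$, uniformly in $l$. This gives \eqref{eq:kernelConv}.
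\end{proof}

%-------------------------------------------------------------------------------
\subsection{Bursts and the frame map}
\label{sub:frame}

All values $\mu > 0$ in \eqref{eq:trunc} are equivalent by scaling, and it is convenient to use
\[
\mu_* = \tfrac{19}{18}.
\]
Suppose that, in stretched time, $y$ would equal $W(s)$ if no further sliding occurred, and that the impulse response is $k(s)$, where $k(0) = 1$. A sliding segment is then described by an interval $[s_-,s_+]$ and a function $\lambda$ with
\begin{equation}
W(s) + \int_{s_-}^s k(s-s') \lambda(s') \,ds' = 0 \ \text{ on } [s_-,s_+], \qquad
\lambda > 0 \ \text{ on } [s_-,s_+), \qquad \lambda(s_+) = 0.
\label{eq:burst}
\end{equation}
We call this a {\em burst}, and $\int \lambda \,ds$ its {\em mass}. Integrals against $\lambda$ are over $[s_-,s_+]$.

\begin{lemma}
Let $C, \ell > 0$ and $\sigma \in \R$. For $W = C (s-\sigma)^2 - \ell$ and $k = 1$ there is a burst of mass $\ell$ with $s_+ = \sigma$, and
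\begin{equation}
\int (s-s')^2 \lambda(s') \,ds' = \ell \left( s - \sigma + \tfrac{2}{3} \sqrt{\ell/C} \right)^2 + \frac{\ell^2}{18 C}.
\label{eq:moments}
\end{equation}
This burst continues smoothly to all nearby $W, k \in E$ with $k(0) = 1$. The function $U(s) = W(s_+ + s) + \int k(s_+ + s - s') \lambda(s') \,ds'$, which gives $y$ after the burst, obeys $U(0) = U'(0) = 0$ and is close to $C s^2$ in $E$.
\label{le:burst}
\end{lemma}

\begin{proof}
In the explicit case $s_- = \sigma - \sqrt{\ell/C}$ and $\lambda(s) = 2 C (\sigma - s)$. The density $\lambda/\ell$ has integral one, mean $\sigma - \frac{2}{3} \sqrt{\ell/C}$, and variance $\frac{\ell}{18 C}$. This gives \eqref{eq:moments}, and $U = C s^2$.

In general let $s_-$ be the nearby simple zero of $W$. Let $U_s \in E$ solve
\[
\tfrac{d}{d s} U_s = U_s' - U_s'(0) k, \qquad U_{s_-} = W(s_- + \cdot),
\]
and let $\lambda(s) = -U_s'(0)$. This linear equation has a bounded generator, so $U_s$ is smooth in $(s,W,k)$. Since $k(0) = 1$ we have $U_s(0) = 0$ for all $s$, which by variation of constants is the integral equation in \eqref{eq:burst}. Finally let $s_+$ be the nearby simple zero of $\lambda$, and note that $U = U_{s_+}$.
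\end{proof}

The matrix $A$ has no limit as $\ee \to 0$, so we describe a state by the values that it would contribute to $y$ near the future times in the timetable. Let $\cS = \{ j T + t_i \mid j \ge 0,\, 1 \le i \le K \}$, and let $X$ be the Banach space of sequences $Y = (Y_t)_{t \in \cS}$ in $E$ with $\| Y \| = \sup_t 2^t \| Y_t \|_E < \infty$. For small $\ee > 0$ we embed $\cP$ in $X$ by
\begin{equation}
Y_t(s) = \phi(t + \ee s),
\label{eq:embed}
\end{equation}
and denote the image by $X_\ee$. Define the shift $(S_\sigma Y)_t = Y_{t+T}(\sigma + \cdot)$. It maps $X_\ee$ to itself, and
\begin{equation}
\| S_\sigma \| \le 2^{-T} \re^{|\sigma|} \le \tfrac{1}{2} \quad \text{for } |\sigma| \le 1.
\label{eq:shift}
\end{equation}

Given $\ee \ge 0$ and a choice of the nodes that are on, the {\em frame map} $F_\ee$ acts on $(Y,z) \in X \times \R^m$ as follows. For $i = 1,\ldots,K$ in turn, use the current values of $Y$ and $z$ to form
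\[
W_i(s) = Y_{t_i}(s) + \delta^3 \hat{c}^\sT \re^{A_0 (t_i + \ee s)} z - \mu_* \,.
\]
If $i$ is off, do nothing. If $i$ is on, let $\lambda_i$ be the burst for $W_i$ and $k(s) = k_0^\ee(s) + \delta^3 \hat{c}^\sT \re^{A_0 \ee s} \hat{b}$, and make the replacements
\begin{equation}
Y_t \leftarrow Y_t + \int k^\ee_{t - t_i}(\cdot - s) \lambda_i(s) \,ds \quad (t > t_i), \qquad
z \leftarrow z + \int \re^{-A_0 (t_i + \ee s)} \hat{b} \,\lambda_i(s) \,ds.
\label{eq:update}
\end{equation}
Finally, let $s_*$ be the end $s_+$ of the burst of node $K$, and output $\left( S_{s_*} Y, \re^{A_0 (T + \ee s_*)} z \right)$.

We record two properties of this map.
\begin{enumerate}[label=(F\arabic*)]
\item
Suppose that on a compact set, with $\ee = 0$, each $W_i$ for which $i$ is on is a parabola as in Lemma \ref{le:burst}. Then $F_\ee$ is defined and smooth on a fixed neighbourhood of this set, and there $F_\ee \to F_0$ uniformly in $C^r$. Indeed, no lag $t - t_i$ in \eqref{eq:update} is blocking. By Lemma \ref{le:burst}, the output is jointly smooth in $(Y,z)$, $\ee$, and the sequence of non-blocking $k_l^\ee$, regarded as an independent variable with the norm in \eqref{eq:kernelConv}. Its derivatives up to order $r+1$ are therefore bounded near the compact set, and \eqref{eq:kernelConv} gives the convergence.
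\item
Let $\ee > 0$ and $u(0) \in X_\ee \times \R^m \cong \R^{n_0+m}$. By variation of constants, $F_\ee(u(0)) = u(T + \ee s_*)$, where $\dot{u} = A u + q \lambda$, with $\lambda(t_i + \ee s) = \lambda_i(s)/\ee$ during the bursts and $\lambda = 0$ otherwise. During the bursts $y = 0$. At the final time $y = \lambda = \dot{y} = 0$, so $F_\ee(u(0)) \in \Gamma$.
\end{enumerate}
The function $u(t)$ in (F2) is an orbit of \eqref{eq:trunc} only if $y \ge 0$ between the bursts. This is verified in \S\ref{sec:proof}.

%-------------------------------------------------------------------------------
\subsection{The limiting frame map}

In iterates of the frame map we use, in frame $k$, the nodes that are on for $Q^k(M_Q)$.

\begin{proposition}
For all sufficiently small $\delta > 0$, the map $F_0^L$ realises $\cG$ on a manifold $M_0 \subset X \times \R^m$, and the sets $F_0^k(M_0)$, $0 \le k < L$, are disjoint. On their union:
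\begin{enumerate}[label=(\alph*)]
\item
each $W_i$ is a quadratic with positive leading coefficient, whose minimum is negative if $i$ is on and positive if $i$ is off;
\item
the bursts of nodes $1$, $K-1$, and $K$ have mass greater than $\frac{1}{4}$, and $|s_*| < 1$.
\end{enumerate}
\label{pr:limit}
\end{proposition}

\begin{proof}
Let $X_0 \subset X$ be the five-dimensional subspace on which $Y_t = 0$ for $t \ge T$, and $Y_{t_1},\ldots,Y_{t_{K-1}}$ equal one polynomial of degree at most two, except that constants may be added to $Y_{t_3}$ and $Y_{t_4}$. Where the leading coefficient is positive, we use coordinates $(C,D,\sigma,x_3,x_4)$ defined by
\[
Y_{t_i}(s) - \mu_* = C (s-\sigma)^2 - D + \delta x_i \,, \qquad 1 \le i \le K-1,
\]
where $x_i = 0$ for $i \ne 3,4$. The only non-zero links that act on the next frame are those from node $K$, which are identical quadratics, and the two constant links into nodes $3$ and $4$. Also $k_l = 0$ for $l \ge T$. So, for any $(Y,z)$ in the domain of $F_0$,
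\begin{equation}
F_0(Y,z) \in \left( S_{s_*} Y + X_0 \right) \times \R^m.
\label{eq:modX0}
\end{equation}
Every shift vanishes on $X_0$, so $X_0 \times \R^m$ is invariant. We first compute $F_0$ on this subspace.

Let $\ell_i$ be the mass of burst $i$, with $\ell_i = 0$ if $i$ is off. The contribution of $z$ to $W_i$ is the constant $\delta^3 \omega_i$, and the output value of $z$ is $z'$, where
\begin{equation}
\omega_i = \hat{c}^\sT \bigg( \re^{A_0 t_i} z + \sum_{j<i} \re^{A_0 (t_i - t_j)} \hat{b} \,\ell_j \bigg), \qquad
z' = R z + \sum_{j=1}^K \re^{A_0 (T - t_j)} \hat{b} \,\ell_j \,.
\label{eq:omega}
\end{equation}
By Lemma \ref{le:burst}, $\ell_i = -\min W_i$ for each node that is on. Applying \eqref{eq:moments} to the clock links gives
\begin{equation}
\begin{aligned}
\ell_1 &= D - \delta^3 \omega_1 \,, & \quad
\ell_K &= \mu_* - \frac{\ell_1^2}{18 C} - \delta^3 \omega_K \,, & \quad
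s_* &= \sigma + \tfrac{2}{3} - \tfrac{2}{3} \sqrt{\ell_1/C}, \\
C' &= \ell_K \,, &
D' &= \mu_* - \frac{\ell_K^2}{18 \ell_1}, &
\sigma' &= \tfrac{2}{3} - \tfrac{2}{3} \sqrt{\ell_K/\ell_1}.
\end{aligned}
\label{eq:clock}
\end{equation}
For $2 \le i \le K-1$ write $\ell_i = \delta^{\nu_i} v_i$. The link from node $1$ adds $\ell_1 - \delta^{\nu_i} \beta_i \ell_1$ to $W_i$, which cancels the term $-D$. Hence
\begin{equation}
-\delta^{-\nu_i} \min W_i = \beta_i \ell_1 - \delta^{3 - \nu_i} (\omega_i - \omega_1) - I_i \,,
\label{eq:nodes}
\end{equation}
and this equals $v_i$ if $i$ is on. Here $I_2 = 0$, $I_3 = x_3$, $I_4 = x_4$, and $I_i = \sum_j \alpha_{ij} v_j$ for linear nodes. For a squaring node, burst $i-1$ comes from a parabola with leading coefficient $C$ and vertex at $\sigma$. So $\delta^2 I_i$ is the minimum of the sum of $C (s-\sigma)^2$ and \eqref{eq:moments}, with $\ell = \delta v_{i-1}$. That is,
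\begin{equation}
I_i = \left( \frac{4}{9 (C + \delta v_{i-1})} + \frac{1}{18 C} \right) v_{i-1}^2 \,.
\label{eq:square}
\end{equation}
Lastly $x_3' = v_{K-3}$ and $x_4' = v_{K-2}$.

These formulas define a map of $(C,D,\sigma,x_3,x_4,z)$ that is smooth in these variables and in $\delta$, including at $\delta = 0$. Put $\delta = 0$. Then $(C,D,\sigma)$ evolves autonomously, with $(C',D') = \Theta^2(C,D)$, where
\[
\Theta(C,D) = \left( D, \,\mu_* - \frac{D^2}{18 C} \right).
\]
The map $\Theta$ fixes $(1,1)$ with eigenvalues $\frac{-1 \pm \sqrt{19}}{18}$, and $\sigma'$ is independent of $\sigma$. So $(C,D,\sigma) = (1,1,0)$ is a fixed point whose eigenvalues have modulus less than $\frac{1}{2}$.

Over this fixed point $\ell_1 = \ell_K = 1$ and $s_* = 0$, and \eqref{eq:square} equals $\frac{1}{2} v_{i-1}^2$. Write $x_3 = \beta + a$ and $x_4 = \beta + \theta$. By \eqref{eq:memory}, \eqref{eq:beta2}, \eqref{eq:omega}, and \eqref{eq:nodes},
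\[
v_2 = \beta - (z - z^\circ)_1 \,, \qquad v_3 = \beta - a, \qquad v_4 = \beta - \theta,
\]
and the remaining $v_i$ obey the equations of Lemma \ref{le:network}. Thus $x_3' = \beta + a'$ and $x_4' = \beta + \theta'$. The only non-zero masses are $\ell_1$, $\ell_K$, and $\ell_{K-1} = \frac{1}{2} + \eta w$, so \eqref{eq:memory} and \eqref{eq:omega} give
\[
z' - z^\circ = R (z - z^\circ) + b w.
\]
Therefore, over the fixed point, the map is $Q$ in the variables $(z - z^\circ,a,\theta)$.

By Lemmas \ref{le:program} and \ref{le:subspace}, and since $2^{-L} < \kappa$, the $L^{\rm th}$ iterate realises $\cG$ when $\delta = 0$. By Proposition \ref{pr:persist} it does so on a nearby manifold $M_0$ for small $\delta > 0$. Disjointness, statement (b), and the signs of \eqref{eq:nodes} are open conditions that hold at $\delta = 0$, so they persist. This gives (a). In particular the bursts used above exist, and near $M_0$ the formulas do describe $F_0^L$ on $X_0 \times \R^m$.

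By (a) and (F1), $F_0^L$ is smooth near $M_0$ in $X \times \R^m$. Differentiate \eqref{eq:modX0} at a point with $Y \in X_0$. The variation of $s_*$ contributes nothing, because every shift of $Y$ is zero. So the map induced on $X/X_0$ is that induced by $S_{s_*}$, and has norm at most $\frac{1}{2}$ by \eqref{eq:shift}. Lemma \ref{le:subspace} completes the proof.
\end{proof}

%===============================================================================
\section{Main proof}
\label{sec:proof}

We now continue $M_0$ to $\ee > 0$. We show that it lies in the phase space of \eqref{eq:trunc} and carries true orbits, and then perturb the triple and restore the higher order terms. Theorem \ref{th:cts} is deduced in Appendix \ref{app:cts}.

\begin{proof}[Proof of Theorem \ref{th:main}]
The number $n_0 = 4 T^2$ depends only on $K$, so is an absolute constant. By including $\R^m$ in a larger Euclidean space, we can assume $n = m + n_0$. Fix $\delta > 0$ as in \S\ref{sub:triple} and Proposition \ref{pr:limit}. In Steps 1--3 we consider \eqref{eq:trunc} with the triple \eqref{eq:triple}, $\mu = \mu_*$, and small $\ee > 0$. The constants $c_1, c_2, \ldots$ are positive and independent of $\ee$.

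\medskip
\noindent{\em Step 1: An invariant manifold in $\Gamma$.}
By (F1) and Proposition \ref{pr:persist}, $F_\ee^L$ realises $\cG$ on a manifold $M_\ee$ that converges to $M_0$ as $\ee \to 0$. The sets $F_\ee^k(M_\ee)$, $0 \le k < L$, are disjoint. Their union $\cK_\ee$ is compact, obeys $F_\ee(\cK_\ee) = \cK_\ee$, and satisfies Proposition \ref{pr:limit}(b).

The terms added to $Y$ in \eqref{eq:update} are integrals of translates of $h_\ee \in \cP$. Hence
\[
F_\ee(Y,z) \in \left( S_{s_*} Y + X_\ee \right) \times \R^m.
\]
Since $S_{s_*}$ preserves $X_\ee$, \eqref{eq:shift} shows that on $\cK_\ee$ the map $F_\ee$ at least halves the distance from $Y$ to $X_\ee$. The maximum of this distance over $\cK_\ee$ is therefore zero. So $\cK_\ee \subset X_\ee \times \R^m \cong \R^n$, and by (F2), $\cK_\ee \subset \Gamma$. Here $\Gamma = \{ y = 0,\, p^\sT A u = 0 \}$ is an affine subspace of codimension two in $\R^n$. By Lemma \ref{le:subspace}, the restriction of $F_\ee^L$ to $\Gamma$ realises $\cG$ on $M_\ee$.

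\medskip
\noindent{\em Step 2: No other contact with $\Sigma$.}
Let $u(0) \in \cK_\ee$, and let $u(t)$ be as in (F2). We show that $y(t) > 0$ for all $t \in (0, T + \ee s_*)$ outside the bursts.

Since $F_\ee(\cK_\ee) = \cK_\ee$, we can extend $u$ and $\lambda$ to all $t < 0$, frame by frame, with $u$ bounded. The eigenvalues of $A$ are negative, so $u(t) = \int_{-\infty}^t \re^{A (t-t')} q \lambda(t') \,dt'$. The $z$-component of $u(t)$ is bounded independently of $\ee$, because $\cK_\ee$ and the masses of the bursts converge. Thus
\begin{equation}
y(t) \ge -c_1 + \int_{-\infty}^t h_\ee(t-t') \lambda(t') \,dt'.
\label{eq:yLower}
\end{equation}
Since $\lambda \ge 0$ and all terms of \eqref{eq:hee} are non-negative, we can bound the integral from below by using one burst and one term. In the current and previous frames, burst $i$ lies within $c_2 \ee$ of its nominal time, $t_i$ or $t_i - T$. Also $\Pi_l^{4T}$ has a positive lower bound on $\left[ l - \frac{2}{3}, l + \frac{2}{3} \right]$. Write $t = j + \ee s$, where $j \in \{ 0,\ldots,T \}$ and $|\ee s| \le \frac{1}{2}$. There are three cases, which involve a constant $s_0 \ge 2 c_2 + 2$ chosen below.

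First suppose $j$ is not congruent to any $t_i$. By Lemma \ref{le:timetable}(b), one of the nodes $1$, $K-1$, and $K$ has a burst at a nominal time $j - l$, where $l$ is blocking. Its mass exceeds $\frac{1}{4}$. So the integral in \eqref{eq:yLower} is at least $c_3 \re^{-\gamma/2} \ee^{-2} = c_3 \ee^{-1/2}$, and $y(t) > 0$.

Second suppose $j \equiv t_i$ and $|s| \ge s_0$. The clock link into node $i$ comes from a burst of mass greater than $\frac{1}{4}$. It contributes at least $c_4 s^2 \re^{-\gamma \ee |s|}$, where $c_4$ is independent of $s_0$. This is a log-concave function of $|s|$, so for $s_0 \le |s| \le \frac{1}{2 \ee}$ it is at least
\[
c_4 \min \left( s_0^2 \,\re^{-\gamma \ee s_0}, \,\tfrac{1}{4} \ee^{-1/2} \right).
\]
Fix $s_0$ with $c_4 s_0^2 > 2 c_1$. Then $y(t) > 0$ for all sufficiently small $\ee$.

Third suppose $j \equiv t_i$ and $|s| \le s_0$. If $i$ is off, or if $t$ precedes its burst, then $y(t) = W_i(s)$. As $\ee \to 0$, the function $W_i$ becomes uniformly $C^1$-close on $[-s_0,s_0]$ to one of the compact family of parabolas in Proposition \ref{pr:limit}(a). So $W_i$ is positive throughout this interval if $i$ is off, and is positive to the left of $s_-$ if $i$ is on. If instead $t$ follows the burst, which includes the case $j = 0$, then $y$ is given by the function $U$ of Lemma \ref{le:burst}. This has $U(0) = U'(0) = 0$, and for small $\ee$ it has $U'' > 0$ on $[0,2 s_0]$. So again $y(t) > 0$.

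Therefore $u(t)$ satisfies \eqref{eq:comp}, and is an orbit of \eqref{eq:trunc}. Each burst starts at a simple zero of $W_i$, and ends at a visible fold because $U''(0) > 0$. So this piece of orbit is non-degenerate. Non-degeneracy persists for nearby initial points in $\Gamma$. Hence $F_\ee^L = \zeta^N$ near $M_\ee$ in $\Gamma$, where $N$ is the total number of bursts in $L$ frames. Thus $\zeta^N$ realises $\cG$ on $M_\ee$.

\medskip
\noindent{\em Step 3: No earlier return.}
Suppose an orbit that starts in $M_\ee$ belongs to $M_\ee$ at the end of one of its first $N-1$ bursts, and let $i$ be the node of this burst. Then $i \ne K$, because the sets $F_\ee^k(M_\ee)$ are disjoint. Every point of $M_\ee$ is followed by a burst after a time $t_1 + O(\ee)$. So $t_i + t_1 \equiv t_j \equiv t_j + t_K$ for some $j$. By Lemma \ref{le:timetable}(a), $K \in \{ i,1 \}$, which is a contradiction. Thus $\zeta^j(M_\ee) \cap M_\ee = \varnothing$ for $0 < j < N$.

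\medskip
\noindent{\em Step 4: Perturbation.}
Fix $\ee$ so that Steps 1--3 and \eqref{eq:stabCond} hold. As the triple varies, $\Gamma$ varies smoothly, and we regard it locally as a graph over its original position. By \S\ref{sub:input}, $\zeta^N$ then varies smoothly. So by Propositions \ref{pr:stab} and \ref{pr:persist}, the triple \eqref{eq:triple} has an open neighbourhood throughout which the hypotheses of Proposition \ref{pr:stab} hold, and $\zeta^N$ realises $\cG$ with non-degenerate orbits and no earlier return.

The matrix in \eqref{eq:triple} has real negative eigenvalues. By perturbing the diagonal of a triangular form, it is a limit of matrices with distinct negative eigenvalues, and these form an open set. The condition $\det(\Phi) \ne 0$ is open and dense. So by imposing these two conditions on our neighbourhood we obtain a non-empty open set $\cU$.

Consider any unfolding of a triple in $\cU$. Property (i) holds by Proposition \ref{pr:stab}. For $\mu > 0$, use the coordinates of \S\ref{sub:input} and let $\hat{u} = \frac{\mu_*}{\mu} u$. The switching surface becomes $p^\sT \hat{u} + \mu_* = 0$, and the regular and rescaled sliding vector fields become
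\[
\hat{f}^L = \frac{\mu_*}{\mu} f^L \!\left( \frac{\mu \hat{u}}{\mu_*}; \mu \right), \qquad
\hat{f}^L - \frac{p^\sT \hat{f}^L}{p^\sT f^R} f^R.
\]
Since $f^L(\bO;\mu) = \bO$, both extend smoothly to $\mu = 0$, where they equal the corresponding fields of \eqref{eq:trunc}. So by Proposition \ref{pr:persist}, for small $\mu > 0$ the map $\zeta^N$ realises $\cG$ on a manifold $\psi_\mu(M)$, again with non-degenerate orbits and no earlier return. The set $\cA_\mu$ is bounded in $\hat{u}$-coordinates, so lies within $O(\mu)$ of $x^*$.

The semi-flow gives a continuous map from the mapping torus of $g_\mu$ onto $\cA_\mu$. This map is injective, because a point of $\cA_\mu$ determines the time and place of its next visit to $\psi_\mu(M)$, and $g_\mu$ is injective. By compactness it is a homeomorphism. Finally, by continuous dependence and non-degeneracy, every orbit that starts near $\cA_\mu$ stays near $\cA_\mu$ until, within a bounded time, it reaches $\Gamma$ near $\psi_\mu(M)$. Since $\psi_\mu(M)$ is asymptotically stable for $\zeta^N$, the set $\cA_\mu$ is asymptotically stable for \eqref{eq:f}.
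\end{proof}

%===============================================================================
\section{Discussion}
\label{sec:conc}

The stability of a boundary equilibrium ensures that the bifurcation is not a tipping point. We have shown that it places essentially no restriction on the dynamics that follows, even when the equilibrium is a node. This contrasts sharply with smooth systems, where in every dimension a stable equilibrium generically loses stability in a saddle-node or Hopf bifurcation.

The result also bears on the stability problem itself. In three dimensions the return map at a boundary equilibrium of the truncated system is multiplication by a constant, and it is suggested in \cite{Si26} that in higher dimensions the analogous map is linear. It does commute with multiplication by positive scalars, so acts on rays, but this action can be arbitrary in the sense of Theorem \ref{th:main}. To see this, take $(A,p,q) \in \cU$ and regard $\mu$ in \eqref{eq:trunc} as a state variable with $\dot{\mu} = 0$. The origin of $\R^{n+1}$ is then a boundary equilibrium with triple $\left( A \oplus 0, (p,1), (q,0) \right)$. The action of its return map on rays with $\mu > 0$ is the return map of \eqref{eq:trunc} with $\mu = \mu_*$. So the $N^{\rm th}$ iterate of this action realises $\cG$, and by Proposition \ref{pr:persist} the same is true for all nearby triples. A linear map has at most two attracting hyperbolic fixed rays, so if $g$ has three hyperbolic sinks and $\cG$ is small, the return map is not linear. Adding $\alpha I$ to the matrix multiplies solutions of \eqref{eq:comp} by $\re^{\alpha t}$ and does not alter the action on rays. By taking $|\alpha|$ large, such behaviour therefore occurs at both stable and unstable boundary equilibria.

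We do not claim that $\cA_\mu$ is the only attractor created, and the sets $\cU$ that we construct are very small. The main question left open is the least possible value of $n_0$. Our value is inflated by a wasteful timetable and by the high degree of \eqref{eq:hee}, and it would be valuable to know whether universality begins in dimensions low enough to be met in models.

\appendix

%===============================================================================
\section{Stability for nearly non-negative impulse responses}
\label{app:stab}

\begin{proof}[Proof of Proposition \ref{pr:stab}]
The hypotheses are open because $\| \re^{A t} \|$ decays exponentially, locally uniformly in $A$. In particular they hold for $(A + \alpha I,p,q)$ for some $\alpha > 0$. Let $h_1 < h_2$ be the two sides of \eqref{eq:stabCond} for this triple. Note that \eqref{eq:stabCond} implies $p^\sT q < 0$.

Let $\mu \le 0$, and use the coordinates of \S\ref{sub:input}. Then $y^- \le \| p \| \| u \|$. In the Filippov case, an orbit that starts with $y < 0$ therefore reaches $\Sigma$ after a time and displacement that are $O(\| u \|)$. So we can assume it obeys \eqref{eq:comp}. In the continuous case let $\lambda = y^-$. In both cases $0 \le \lambda = O(\| u \|)$, and $\lambda = 0$ where $y > 0$. Since $f^L(\bO;\mu) = \bO$, for any $\rho > 0$ we have
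\[
\| \dot{u} - A u - q \lambda \| \le \rho \| u \|
\]
while $\| u \|$ and $|\mu|$ are sufficiently small. Suppose this is so on $[0,\bar{t}]$. Let $\tilde{u} = \re^{\alpha t} u$ and $\tilde{\lambda} = \re^{\alpha t} \lambda$. Let $U$ be the maximum of $\| \tilde{u} \|$ on $[0,\bar{t}]$, and let $J$ be the supremum of $\int_I \tilde{\lambda}$ over closed intervals $I \subset [0,\bar{t}]$ of length at most $\frac{1}{2}$. By variation of constants,
\begin{equation}
U \le c \left( \| u(0) \| + J + \rho U \right),
\label{eq:UBound}
\end{equation}
where $c$ denotes constants that depend only on the triple and $\alpha$.

Suppose $\int_I \tilde{\lambda} > 0$, and let $t$ be the last point of $I$ at which $y \le 0$. Then $\lambda$ vanishes on the part of $I$ after $t$, and $-p^\sT u(t) = y(t) + \mu \le 0$. Variation of constants gives
\[
0 \ge -p^\sT \tilde{u}(t) \ge h_2 \int_I \tilde{\lambda} - h_1 J - c \left( \| u(0) \| + \rho U \right).
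\]
Taking the supremum over $I$ gives $(h_2 - h_1) J \le c \left( \| u(0) \| + \rho U \right)$. For small $\rho$, this and \eqref{eq:UBound} imply $U \le c \| u(0) \|$, with $c$ independent of $\bar{t}$ and $\mu$. So orbits that start sufficiently near $\bO$ remain where our estimates apply, and obey $\| u(t) \| \le c \,\re^{-\alpha t} \| u(0) \|$ for all $t \ge 0$. The rescaling of time in \eqref{eq:comp} is by a factor $1 + \lambda \le 2$, so it changes only the constants.
\end{proof}

%===============================================================================
\section{Continuous systems}
\label{app:cts}

\begin{proof}[Proof of Theorem \ref{th:cts}]
Take the triple \eqref{eq:triple}, with $\ee$ fixed as in Step 4 and $\mu = \mu_*$. Orbits of \eqref{eq:trunc} leave $M_\ee$ with $\dot{y} = 0$ and $\ddot{y} > 0$. So for small $c > 0$ they promptly cross the hyperplane $\Omega = \{ -p^\sT A u = c \}$, transversally and in $y > 0$. Write $\zeta^N = \Psi \circ \Xi$ near $M_\ee$, where $\Xi$ follows orbits from $\Gamma$ to this crossing, and $\Psi$ follows orbits from $\Omega$ through $N$ sliding segments to $\Gamma$. Both maps are smooth. The map $\Xi$ embeds $M_\ee$, because $\Psi \circ \Xi$ does, and $(\Xi \circ \Psi)^{k+1} = \Xi \circ \zeta^{N k} \circ \Psi$. Hence the Poincar\'e map $\Xi \circ \Psi$ realises $\cG$ on $\Xi(M_\ee)$.

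Now consider \eqref{eq:cts} with the triple $(A,p,\rho q)$, where $\rho$ is large. This system is $\dot{u} = A u + q \lambda$ with $\lambda = \rho y^-$. In $y \le 0$, let $\bar{u} = u + q \lambda / \rho$. Since $p^\sT q = -1$,
\[
\dot{\bar{u}} = B \left( \bar{u} - q \lambda / \rho \right), \qquad
\dot{\lambda} / \rho = p^\sT A \left( \bar{u} - q \lambda / \rho \right) - \lambda,
\]
where $B = (I + q p^\sT) A$ is the matrix of the rescaled sliding vector field. This linear system has a simple eigenvalue $-\rho + O(1)$, whose eigenspace tends to the $\lambda$-axis as $\rho \to \infty$. The complementary invariant subspace tends to $\lambda = p^\sT A \bar{u}$, and the dynamics on it tends to $\dot{\bar{u}} = B \bar{u}$.

So if an orbit enters $y < 0$ at $u_0$ when $t = 0$, then $u(t) \to \re^{B t} u_0$ uniformly on bounded intervals. On compact subsets of $t > 0$, the pair $(u,\lambda)$ converges to $\left( \re^{B t} u_0, p^\sT A \re^{B t} u_0 \right)$, together with all derivatives in $t$ and $u_0$. The variable $\lambda$ cannot return to zero while $p^\sT A u > 0$, and its limit has a simple zero at the end of the sliding segment. Thus the time and point at which the orbit leaves $y \le 0$ converge in $C^r$, as functions of $u_0$, to those of the sliding segment. On leaving, $\dot{y} > 0$ and $\ddot{y} > 0$, so the orbit stays in $y > 0$ and follows the next arc of the Filippov orbit.

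It follows that the Poincar\'e map on $\Omega$ converges in $C^r$ to $\Xi \circ \Psi$ near $\Xi(M_\ee)$, so realises $\cG$ for large $\rho$. Fix such a $\rho$. The relevant orbits cross $\Sigma$ transversally, so the Poincar\'e map depends smoothly on the triple and, after scaling $u$ by $\mu_*/\mu$, on the parameter of any unfolding. Condition \eqref{eq:stabCond} is unaffected by multiplying $q$ by $\rho$. The proof is now completed as in Step 4.
\end{proof}

\end{document}
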